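\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exa}[prop]{Example}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\cp}{{\mathbb C}{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}
\title{Halphen pencils and periods of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Laurent polynomials in two variables that have the periods of $\cp^2$, and show that the Floer potentials of Vianna tori are singled out among them by the degree of the associated toric surface. Halphen pencils provide infinitely many other such polynomials with elliptic fibers, contrary to a conjecture of Tonkonog, and we classify these.
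\end{abstract}

\maketitle

\section{Introduction}
Every monotone Lagrangian torus comes with a Laurent polynomial, its Floer potential, which counts holomorphic disks of Maslov index 2. The potential depends on the torus. Its {\em periods}, i.e. the constant terms of its powers, do not: Tonkonog \cite{To} identified them with Gromov--Witten invariants of the ambient manifold. The Clifford torus in $\cp^2$ has the potential
\[
W_0=x+y+\frac1{xy},
\]
whose non-zero periods are $\CT(W_0^{3k})=(3k)!/k!^3$.

The plane contains a monotone torus for each Markov triple $a^2+b^2+c^2=3abc$, as found by Vianna \cite{Vi}. Such tori also come from the degenerations of $\cp^2$ to $\Pp(a^2,b^2,c^2)$, and the Newton polygon of the potential is the fan polygon of this toric surface, see \cite{Vi,GM}. Pascaleff and Tonkonog \cite{PT} proved that the potentials of the Vianna tori are obtained from $W_0$ by the birational substitutions known as mutations \cite{GU,ACGK}. Mutations preserve periods. In 2018 Tonkonog \cite[Section 1.8]{To} conjectured the converse: any Laurent polynomial in two variables with the periods of $W_0$ is the potential of a Vianna torus. This is the first case of the uniqueness problem for Laurent mirrors of Fano manifolds, cf. \cite[Conjecture 21]{KP}.

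Taken literally, the conjecture needs an obvious amendment, since monomial substitutions such as $x\mapsto x^2$ also preserve periods. The real question is whether anything else can happen, and how to recognize the potentials. Earlier results restrict either the polygon or the coefficients. Mutations of Newton triangles were studied by Akhtar and Kasprzyk \cite{AK}. For maximally mutable polynomials, Tveiten \cite{Tv} computed the monodromy at infinity and Lutz \cite{Lu} described the associated elliptic surfaces. Recently Adaloglou and Hauber \cite[Theorem 3.3]{AH}, in their work on the classification of monotone tori in $\cp^2$, treated polynomials with the periods of $W_0$ and {\em positive} coefficients. They showed that the degree (twice the area of the polar polygon) is $9/r$, where $r$ is the index of the lattice generated by the exponents.

The present paper settles the question for arbitrary polygons and arbitrary complex coefficients. A Laurent polynomial has the periods of $W_0$ if and only if it is obtained from $W_0$ by a rational, not necessarily birational, substitution multiplying the invariant volume form by a non-zero constant (Theorem \ref{thm-sub}). Its degree is then $9/e$ for a positive integer $e$, and it is the potential of a Vianna torus if and only if $e=1$ (Theorem \ref{thm-main}).

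The conjecture itself is false even after the amendment. For instance, Heron's polynomial
\[
2(xy+yz+zx)-x^2-y^2-z^2,\qquad xyz=1,
\]
has the periods of $W_0$, its fibers are elliptic curves and its exponents generate the lattice. But it has $e=4$, and no chain of mutations and monomial substitutions leads to it from $W_0$. We list all solutions with elliptic fibers up to birational equivalence. They form five infinite series (Theorem \ref{thm-ell}). For fibers of higher genus our answer is the characterization above rather than a list.

In Section 2 we degenerate the level curves of a Laurent polynomial to the toric boundary and recover the degree from the limiting behavior of their cycles. In Section 3 we specialize to level curves of genus one, while Section 4 contains the theorems and examples.

\section{Degenerations of level curves}
\subsection{The pencil of a Laurent polynomial}
Let $T=(\C^\times)^2$, let $M\approx\Z^2$ be its lattice of characters and $N=\pi_1(T)$ the dual lattice. Put
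\[
\Omega=\frac{dx\wedge dy}{xy}.
\]
We collect the periods of a Laurent polynomial $W\in\C[M]$ in the series
\[
\pi_W(t)=\sum_{k\ge0}\CT(W^k)\,t^{-k-1},
\]
which converges for large $|t|$.

\begin{defn}
We say that $W$ is {\em convenient} if its Newton polygon $P$ is two-dimensional and contains the origin in its interior. The {\em degree} of a convenient polynomial is
\[
\deg W=2\operatorname{Area}\{u\in N\otimes\R\ |\ \langle u,v\rangle\ge-1\text{ for all }v\in P\}.
\]
\end{defn}
If the vertices of $P$ are primitive then $\deg W$ is the canonical degree $K^2$ of the toric surface with the fan polygon $P$. In particular, $\deg W_0=9$.

In the rest of this section $W$ is convenient. Choose a smooth projective toric surface whose fan refines the normal fan of $P$. Let $u_i\in N$ be its primitive vectors in the counterclockwise order and $D_i$ the corresponding divisors. The function $W$ has a pole of order $h_i=-\min_P u_i>0$ along $D_i$. The polar polygon is the union of the triangles with the vertices $0$, $u_i/h_i$, $u_{i+1}/h_{i+1}$, so
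\begin{equation}\label{eq-deg}
\deg W=\sum_i\frac1{h_ih_{i+1}}.
\end{equation}
We call the points $D_i\cap D_{i+1}$ the {\em corners}. In the toric coordinates $z,w$ at the $i$th corner we have
\begin{equation}\label{eq-corner}
\Omega=\frac{dz\wedge dw}{zw},\qquad W=z^{-h_i}w^{-h_{i+1}}g(z,w),
\end{equation}
where $g$ is a polynomial with $g(0,0)\neq0$.

Thus the indeterminacy points of $W$ are smooth points of the toric boundary. Resolving them we get a smooth projective surface $S\supset T$ with a morphism $W:S\to\Pp^1$. The fiber $F$ over $\infty$ is supported on a normal crossing divisor. The form $\Omega$ has simple poles along the curves $D_i\subset F$ and no other poles on $S$, since blowing up a smooth point of the polar divisor (or a point outside of it) creates no new pole.

For $t$ in a cofinite subset $B\subset\C$ the fiber $C_t\subset S$ is a smooth projective curve, all of whose components meet $T$. We do not assume that $C_t$ is connected. The equation
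\[
\Omega=dW\wedge\omega_t
\]
defines a holomorphic 1-form $\omega_t$ on $C_t$, which is non-zero on each component.

\subsection{Cycles near the toric boundary}
Fix a small $\epsilon>0$. For large $|t|$ the curve $C_t$ meets the bidisk $|z|,|w|\le\epsilon$ at the $i$th corner in a union of annuli. Let $\tau_i$ be the union of their boundary circles $|z|=\epsilon$, oriented by $\arg z$. The following residue formula is standard, cf. \cite{DK}.

\begin{prop}\label{prop-tau}
The class $\tau=[\tau_i]\in H_1(C_t;\Z)$ does not depend on $i$ and is invariant under the monodromy around $\infty$. We have
\[
\int_\tau\omega_t=2\pi\sqrt{-1}\,\pi_W(t).
\]
\end{prop}
\begin{proof}
Expanding the geometric series we see that the integral of $\Omega/(t-W)$ over the torus $|z|=|w|=\epsilon$ is $(2\pi\sqrt{-1})^2\pi_W(t)$. Let us integrate in $w$ first. By \eqref{eq-corner} the integrand has no pole at $w=0$. Its poles in $|w|<\epsilon$ are the points of $\tau_i$, and the residue is $\omega_t$. This proves the formula for each $\tau_i$.

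For large $|t|$ the image of $C_t$ in the toric surface is close to $\bigcup D_i$. The part of $C_t$ between $\tau_i$ and $\tau_{i+1}$ shows that $[\tau_i]=\pm[\tau_{i+1}]$. The sign is positive since the two integrals are equal and non-zero. Invariance holds as $\tau_i$ is defined for all large $|t|$ at once.
\end{proof}

\begin{prop}\label{prop-log}
Let $\gamma\in H_1(C_t;\Q)$ be a class transported along the ray $t\to+\infty$. Then
\[
t\int_\gamma\omega_t=(\gamma\cdot\tau)\,\deg W\,\log t+O(1).
\]
\end{prop}
\begin{proof}
Near a smooth point of the support of $F$ choose coordinates with $W=z^{-a}$ and $\Omega=f\,\frac{dz}z\wedge dw$, where $f$ is holomorphic. There $t\omega_t=-f\,dw/a$ is bounded.

Near a node of the support of $F$ choose coordinates with $W=z^{-a}w^{-b}$ and $\Omega=f\,\frac{dz\wedge dw}{zw}$. There
\[
t\omega_t=\frac{f}{b}\,\frac{dz}{z}.
\]
At a corner $f(0,0)=1$. At any other node $f(0,0)=0$, since one of the two branches is not a pole of $\Omega$.

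We may assume that $\gamma$ is integral. Outside of small bidisks at the nodes the curves $C_t$ converge to an unramified covering of the corresponding part of the support of $F$. Inside the bidisks they consist of annuli. Thus $\gamma$ is represented by a fixed number of arcs of two kinds. The arcs of the first kind have bounded length and stay away from the nodes, so they contribute $O(1)$. An arc of the second kind crosses an annulus radially, between $|z|=(\epsilon^bt)^{-1/a}$ and $|z|=\epsilon$. As $f-f(0,0)=O(|z|+|w|)$, it contributes
\[
\pm\frac{f(0,0)}{ab}\log t+O(1),
\]
where the sign is positive if $|z|$ increases. The signed number of such arcs at the $i$th corner is $\gamma\cdot\tau_i=\gamma\cdot\tau$. It remains to apply \eqref{eq-deg}.
\end{proof}

\subsection{Indecomposability of the form $\omega_t$}
The spaces $H_1(C_t;\Q)$, $t\in B$, form a variation of Hodge structure polarized by the intersection form. For any subvariation $V$ it splits as $V\oplus V^\perp$.

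\begin{prop}\label{prop-ind}
Either all periods of $\omega_t$ on $V$ vanish identically, or all its periods on $V^\perp$ do.
\end{prop}
\begin{proof}
Let $\omega'_t$ be the holomorphic form that has the same periods as $\omega_t$ on $V$ and zero periods on $V^\perp$. It depends holomorphically on $t$, and it is an orthogonal projection of $\omega_t$ for the $L^2$-product on $C_t$. Write $dW\wedge\omega'_t=f\Omega$, where $f$ is a holomorphic function on $T\cap W^{-1}(B)$. Integration along the fibers gives
\begin{equation}\label{eq-l2}
\int\limits_{|W|\le R}|f|^2\,\Omega\wedge\bar\Omega\ \le\int\limits_{|W|\le R}\Omega\wedge\bar\Omega\ =\ O(\log^2R).
\end{equation}
The last estimate holds since $\Omega$ is holomorphic on $S\setminus F$ and has at most simple poles along $F$.

In particular, $f$ is locally square integrable, and so it extends holomorphically to $T$. Let $f=\sum_{v\in M}f_v\,x^{v_1}y^{v_2}$ be its Laurent series. There is $c>0$ such that for large $R$ the set $|W|\le R$ contains all points with $R^{-c}\le|x|,|y|\le R^c$. Monomials are orthogonal on the latter set. Hence a non-zero coefficient $f_v$ with $v\ne0$ would make the left-hand side of \eqref{eq-l2} grow at least as a positive power of $R$. Thus $f$ is constant and $\omega'_t=f\omega_t$. The two alternatives are $f=0$ and $f\neq0$.
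\end{proof}

\section{Elliptic pencils}
\subsection{Toric models}
Let $X$ be a smooth projective rational surface and $D\in|-K_X|$ a cycle of rational curves (possibly a single nodal curve). A {\em toric model} of $(X,D)$ consists of a surface $X'$ obtained by successively blowing up nodes of the cycle, and a birational morphism from $X'$ to a smooth toric surface that maps the resulting cycle isomorphically to the toric boundary. This morphism is a sequence of blow-ups at smooth points of the boundary and of its strict transforms. A toric model gives an open embedding $T\subset X\setminus D$ such that $\Omega$ has the divisor $-D$. Every pair $(X,D)$ has a toric model \cite[Proposition 1.3]{GHK}.

\begin{defn}
A convenient polynomial $W$ is called {\em elliptic} if $C_t$ is connected and has genus one. In this case we denote by $X_W\to\Pp^1$ the relatively minimal model of $S\to\Pp^1$.
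\end{defn}
Two elliptic polynomials are {\em birationally equivalent}, i.e. differ by a birational automorphism of $T$, if and only if the surfaces $X_W$ are isomorphic over $\Pp^1$.

\begin{prop}\label{prop-model}
Let $W$ be elliptic. The fiber of $X_W$ over $\infty$ is $mD$, where $m\ge1$ and $D$ is an anticanonical cycle with $k\ge1$ nodes. No other fiber is multiple. The torus $T$ comes from a toric model of $(X_W,D)$, and
\[
\deg W=k/m^2.
\]
\end{prop}
\begin{proof}
Write the divisor of $\Omega$ on $X=X_W$ as $Z-D$, where $Z$ and $D$ are effective without common components. Then $D$ is reduced and lies over $\infty$, and $D\ne0$ since $X$ is rational. The class $K_X$ vanishes on all components of fibers. So $Z$ is vertical, and by Zariski's lemma $Z-D$ is a rational combination of whole fibers.

Every finite fiber contains the image of a point of $T$, because $W-t$ is not a monomial. At this image $\Omega$ does not vanish, since its pull-back to $T$ does not. Hence $Z=0$ and the fiber over $\infty$ is a multiple $mD$. As $K_X=-D$, the canonical bundle formula leaves no room for other multiple fibers. Also, the birational morphism $T\to X\setminus D$ is \'etale, so it is an open embedding.

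On every birational model of $T$ the poles of $\Omega$ are simple, and infinitely many different divisors occur as poles. The first property implies that $D$ has only nodes. The second implies that $D$ is singular. So $D$ is a cycle, and all polar divisors of $\Omega$ appear after successive blow-ups of its nodes.

Choose such a blow-up $X'$ containing all the toric divisors $D_i$. The birational map from the toric surface to $X'$ contracts no curves, so its inverse is a morphism. Since $\Omega$ has no zeros on $X'$, this morphism blows up only points of the polar cycle. Performing the blow-ups of nodes first, we get a toric model.

Finally, the sum \eqref{eq-deg} over the nodes of the cycle does not change when a node is blown up, as $\frac1{ab}=\frac1{a(a+b)}+\frac1{(a+b)b}$. On $X$ it equals $k/m^2$.
\end{proof}

\subsection{The Clifford pencil and its twists}\label{sec-cl}
We write $E_t$, $\omega^0_t$, $\tau_0$ and $X_0$ for $C_t$, $\omega_t$, $\tau$ and $X_W$ when $W=W_0$. The surface $X_0$ is elliptic with a section. Its singular fibers lie over
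\[
\Sigma=\{t^3=27\}\cup\{\infty\}.
\]
They have type $I_1$ at the three finite points and $I_9$ at $\infty$, see \cite{Be}.

\begin{prop}\label{prop-cl}
The monodromy orbit of $\tau_0$ is infinite and spans $H_1(E_t;\Z)$. The monodromy representation $H_1(E_t;\C)$ is irreducible. A class $\gamma$ in it is determined by the germ of the function $\int_\gamma\omega^0_t$.
\end{prop}
\begin{proof}
For $t>3$ the oval $\delta=\{x,y>0,\ W_0=t\}$ is the vanishing cycle of the nodal fiber over $3$. Take the fan given by the nine boundary lattice points of the polar triangle. Then all $h_i=1$, and at a corner $\delta$ crosses the annulus once. So we may orient $\delta$ to get $\delta\cdot\tau_0=1$. By the Picard--Lefschetz formula the orbit of $\tau_0$ contains $\tau_0+\Z\delta$. The monodromies around $3$ and $\infty$ are transvections with different fixed lines, whence irreducibility. The classes with zero period form a proper invariant subspace, which must be zero.
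\end{proof}

We need two classical results. The first is Beauville's theorem \cite{Be}: there are six semistable elliptic surfaces over $\Pp^1$ with a section and exactly four singular fibers, up to a change of the coordinate on $\Pp^1$. For four of them the cross-ratio of the singular values is real, unlike that of $\Sigma$. The other two are $X_0$ and the Hesse surface $x^3+y^3+z^3=txyz$, which has four fibers $I_3$. All twelve projective symmetries of $\Sigma$ lift to the Hesse surface, while those fixing $\infty$ lift to $X_0$. Thus over the fixed $t$-line there are exactly five such surfaces with the singular values $\Sigma$. They are the Hesse surface and its quotients by the four subgroups of order 3, each quotient having its $I_9$ fiber over a different point of $\Sigma$. In particular, all five are isogenous. We denote this set of surfaces by $\mathcal J$. Their fibers over $\infty$ have type $I_k$ with $k=9,3,1,1,1$.

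The second is the Ogg--Shafarevich theory for rational surfaces, see \cite[Chapter V]{CD}. Let $J$ be a rational elliptic surface with a section whose fiber over $\infty$ has type $I_k$, $k\ge1$. The torsors under its generic fiber that have no multiple fibers over $\C$ form a group isomorphic to $\Q/\Z$. If $\xi\in\Q/\Z$ has order $m$ then the relatively minimal model $J_\xi$ of the torsor is a rational surface, known as a {\em Halphen surface}. Its fiber over $\infty$ is $mD$, where $D$ is an anticanonical cycle with $k$ nodes. The generic fiber of $J$ has non-constant $j$-invariant, so its only group automorphisms are $\pm1$. Hence $J_\xi$ and $J_{\xi'}$ are isomorphic over $\Pp^1$ if and only if $\xi'=\pm\xi$.

\subsection{Vianna potentials}
By an automorphism of $T$ we mean a composition of an element of $GL_2(\Z)$ and a rescaling of the variables. A {\em mutation} is the substitution $(x,y)\mapsto(x,(1+x)y)$, composed on either side with automorphisms of $T$, provided that it takes the given Laurent polynomial to a Laurent polynomial. A {\em Vianna potential} is the potential of a Vianna torus composed with an automorphism of $T$.

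The following statement is a combination of known results, cf. \cite{Lu}.

\begin{prop}\label{prop-vianna}
An elliptic polynomial $W$ with $X_W\approx X_0$ over $\Pp^1$ is a Vianna potential.
\end{prop}
\begin{proof}
By Proposition \ref{prop-model}, $W$ and $W_0$ are the restrictions of the fibration $X_0\setminus D\to\C$ to the tori of two toric models. By \cite[Proposition 3.27]{HK} any two toric models of $(X_0,D)$ are connected by a chain of toric models, where each step is a toric blow-up, its inverse, or an elementary transformation. The latter changes the torus by a substitution of the form above. All tori of the chain lie in $X_0\setminus D$, so the fibration restricts to a Laurent polynomial on each of them. Thus $W$ is obtained from $W_0$ by mutations.

It remains to see that a mutation of a Vianna potential is a Vianna potential. Its Newton polygon is the fan triangle of $\Pp(a^2,b^2,c^2)$ \cite{Vi,GM}. The lattice length of each edge is equal to its lattice distance $h$ from the origin. A mutation requires an edge whose polynomial is divisible by the $h$th power of a binomial, so there is at most one mutation per edge up to automorphisms of $T$. By \cite{PT} these three mutations exist and give the potentials of Vianna tori.
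\end{proof}

\section{Laurent polynomials with the periods of $\cp^2$}
We write $\pi_0$ for $\pi_{W_0}$, and remove $\Sigma$ from $B$ whenever two pencils are compared.

\begin{prop}\label{prop-iota}
Let $W$ be a Laurent polynomial in two variables with $\pi_W=\pi_0$. Then $W$ is convenient, and there is an embedding of variations of Hodge structure
\[
\iota:H_1(E_t;\Z)\to H_1(C_t;\Z)
\]
with the following properties.
\begin{enumerate}
\item We have $\int_{\iota\gamma}\omega_t=\int_\gamma\omega^0_t$, while the periods of $\omega_t$ on the orthogonal complement of the image of $\iota$ vanish.
\item We have $\iota\tau_0=\tau$.
\item The map $\iota$ multiplies the intersection form by a positive integer $e$, and $\deg W=9/e$.
\end{enumerate}
\end{prop}
\begin{proof}
If $W$ is not convenient then $P$ lies in a half-plane bounded by a line through the origin, and only the monomials on this line contribute to the periods. So $\pi_W$ is the period series of a Laurent polynomial in one variable, and is algebraic by the residue theorem. But $\pi_0$ has infinitely many branches by Propositions \ref{prop-tau} and \ref{prop-cl}. Thus $W$ is convenient.

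Let $G=\pi_1(B,t)$ for a large $t>0$, and let $U\subset H_1(C_t;\Q)$ be the span of $G\tau$. By Proposition \ref{prop-tau} and analytic continuation,
\[
\int_{g\tau}\omega_t=\int_{g\tau_0}\omega^0_t,\qquad g\in G,
\]
as germs of functions. By Proposition \ref{prop-cl} every linear relation among the classes $g\tau$ holds also for the classes $g\tau_0$. So $g\tau\mapsto g\tau_0$ defines an equivariant surjection $p:U\to H_1(E_t;\Q)$ preserving the periods. The representation $H_1(C_t;\Q)$ is semisimple \cite[4.2.6]{De}. Hence $p$ has an equivariant section $\iota$, for now defined over $\Q$. It also preserves the periods.

By the theorem of the fixed part \cite[4.1]{De} the equivariant maps form a Hodge substructure of $\operatorname{Hom}(H_1(E_t),H_1(C_t))$ for every $t\in B$. A non-zero equivariant map of type $(1,-1)$ or $(-1,1)$ would have a one-dimensional kernel in $H_1(E_t;\C)$, contradicting irreducibility. So $\iota$ has type $(0,0)$, and its image $V$ is a subvariation. Now Proposition \ref{prop-ind} gives the first property.

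Applying Proposition \ref{prop-log} to $\gamma\in V^\perp$ we get $\gamma\cdot\tau=0$. Thus $\tau\in V$, and $\tau=\iota p\tau=\iota\tau_0$. Since $G\tau_0$ spans $H_1(E_t;\Z)$ and $\tau$ is integral, $\iota$ is defined over $\Z$. The pull-back of the intersection form to this lattice of rank 2 is then $e$ times the standard one for an integer $e$.

Finally, the classes $\delta$ and $\iota\delta$ have equal periods, while $\delta\cdot\tau_0=1$ and $\iota\delta\cdot\tau=e$. Proposition \ref{prop-log} gives $e\deg W=\deg W_0=9$. In particular, $e>0$.
\end{proof}

\begin{thm}\label{thm-sub}
A Laurent polynomial $W\in\C[x^{\pm1},y^{\pm1}]$ has the periods of $W_0$ if and only if
\[
W=W_0\circ\phi
\]
for a rational map $\phi:T\dashrightarrow T$ such that $\phi^*\Omega=c\,\Omega$, $c\in\C^\times$.
\end{thm}
\begin{proof}
Suppose that $\pi_W=\pi_0$. We identify $E_t$ with its Jacobian by a section of $X_0$. The map $\iota$ is induced by a homomorphism of abelian schemes over $B$, see \cite[4.4.3]{De}. Let $q:\Jac C_t\to E_t$ be its transpose with respect to the principal polarizations. On homology $q\iota=e$, and $q$ vanishes on the orthogonal complement of the image of $\iota$. By Proposition \ref{prop-iota} we get $q^*\omega^0_t=e\,\omega_t$.

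The monodromy permutes the components of $C_t$ transitively, since $S$ is irreducible. So a hyperplane section $H\subset S$ has the same degree $d>0$ on all of them. For a point $s$ in a component $C'\subset C_t$ put
\[
\phi(s)=q\big(d\cdot s-H|_{C'}\big)\in E_t.
\]
This defines a rational map $S\dashrightarrow X_0$ over $\Pp^1$ with $\phi^*\omega^0_t=de\,\omega_t$. Thus $W=W_0\circ\phi$ and $\phi^*\Omega=de\,\Omega$.

Conversely, let $\phi$ be as in the statement. Consider a boundary divisor of any toric compactification of $T$. The map $\phi$ to $X_0$ is defined at its general point. If $W$ were finite there then $\phi^*\Omega$ would be regular there, as $\Omega$ is regular on $X_0\setminus D$. So $W$ has a pole along every toric divisor, i.e. it is convenient.

For large $|t|$ we get a morphism $\phi:C_t\to E_t$ with $\phi^*\omega^0_t=c\,\omega_t$. The class $\phi_*\tau$ is invariant under the monodromy around $\infty$, so it equals $l\tau_0$ for some $l\in\Z$. Proposition \ref{prop-tau} gives $c\,\pi_W=l\pi_0$. Both series begin with $t^{-1}$, so $\pi_W=\pi_0$.
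\end{proof}

\begin{thm}\label{thm-ell}
The correspondence $W\mapsto X_W$ is a bijection between the birational equivalence classes of elliptic polynomials with the periods of $W_0$ and the Halphen surfaces
\[
J_\xi,\qquad J\in\mathcal J,\quad \xi\in(\Q/\Z)/\pm1.
\]
If $J$ has the fiber $I_k$ over $\infty$ and $\xi$ has order $m$ then $\deg W=k/m^2$.
\end{thm}
\begin{proof}
Let $W$ be elliptic with $\pi_W=\pi_0$. Then $\iota$ is an isomorphism over $\Q$. So the local monodromy of $X_W$ is unipotent and non-trivial at the points of $\Sigma$ and trivial elsewhere. By Kodaira's classification of fibers the Jacobian fibration $J$ of $X_W$ is semistable with the singular values $\Sigma$, i.e. $J\in\mathcal J$. By Proposition \ref{prop-model} we have $X_W\approx J_\xi$ for some $\xi$, and $\deg W=k/m^2$. The surface determines $J$ and $\pm\xi$ by Section \ref{sec-cl}.

It remains to show that every $J_\xi$ occurs. Choose a toric model of $(J_\xi,D)$. The fibration restricts to a Laurent polynomial $W$ on its torus. The natural map of a torsor of order $m$ to its Jacobian, followed by an isogeny, gives a dominant rational map
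\[
\phi:J_\xi\dashrightarrow J\dashrightarrow X_0
\]
over $\Pp^1$. The form $\Omega$ on $X_0$ is logarithmic with poles only over $\infty$. So $\phi^*\Omega$ is a non-zero form with at most simple poles along $D$ and no other poles. Since $D$ is anticanonical, $\phi^*\Omega$ is a constant multiple of $\Omega$. By Theorem \ref{thm-sub} we have $\pi_W=\pi_0$. In particular $W$ is convenient, and by construction it is elliptic with $X_W\approx J_\xi$.
\end{proof}

\begin{thm}\label{thm-main}
If $W\in\C[x^{\pm1},y^{\pm1}]$ has the periods of $W_0$ then $W$ is convenient and $\deg W=9/e$ for a positive integer $e$. It is a Vianna potential if and only if $e=1$.
\end{thm}
\begin{proof}
The first statement is contained in Proposition \ref{prop-iota}. The degree of a Vianna potential is the canonical degree of $\Pp(a^2,b^2,c^2)$, which is $(a^2+b^2+c^2)^2/(abc)^2=9$.

Suppose that $e=1$. The image of $\iota$ is then a unimodular sublattice, and thus an orthogonal direct summand of $H_1(C_t;\Z)$. So $E_t$ is a direct factor of $\Jac C_t$ as a principally polarized abelian variety. The decomposition of such a variety into indecomposable factors is unique, and the Jacobian of a connected smooth curve is indecomposable since its theta divisor is irreducible. Hence the image of $\iota$ is the homology of a single component of $C_t$, which has genus one.

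By Proposition \ref{prop-iota} all periods of $\omega_t$ on any other component vanish. As $\omega_t$ is holomorphic and non-zero on each component, there are no other components. Thus $W$ is elliptic. In Theorem \ref{thm-ell} the equality $k/m^2=9$ forces $k=9$ and $m=1$, i.e. $X_W\approx X_0$. We conclude by Proposition \ref{prop-vianna}.
\end{proof}

The canonical degree is constant in $\Q$-Gorenstein families, so we get the following statement.

\begin{corollary}
Suppose that $W$ has the periods of $W_0$ and that its Newton polygon is the fan polygon of a $\Q$-Gorenstein toric degeneration of $\cp^2$. Then $W$ is a Vianna potential.
\end{corollary}

Almost none of the polynomials of Theorem \ref{thm-ell} are explained by monomial substitutions.

\begin{corollary}\label{coro-chain}
If an elliptic polynomial $W$ is obtained from $W_0$ by a chain of mutations and monomial substitutions (pull-backs under finite coverings $T\to T$) then $X_W$ is $X_0$ or the Hesse surface.
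\end{corollary}
\begin{proof}
Every polynomial of the chain is elliptic, since its general fiber dominates $E_t$ and is dominated by a curve of genus one. Mutations do not change the surface. Consider a step $W'\mapsto W'\circ\psi$, where $\psi$ is a covering. It induces an unramified map on general fibers.

In the toric model of $X_{W'}$ given by Proposition \ref{prop-model}, all exceptional curves over a point of $D_i$ have the same meridian $u_i\in N=\pi_1(T)$. The last of these curves meets the fiber over $\infty$ without lying in it, and so it meets all fibers. Hence $\psi$ is unramified along all exceptional curves, and comes from a covering of $X_{W'}\setminus D$.

The fundamental group of $X_{W'}\setminus D$ is the quotient of $N$ by these meridians, i.e. by the primitive normals to the edges of the Newton polygon. For $W_0$ this group is $\Z/3$, and the covering gives $(x^3+y^3+1)/(xy)$, whose surface is the Hesse surface. For the latter polynomial the group is trivial.
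\end{proof}

\begin{exa}
All values of $e$ occur in Theorem \ref{thm-main}, as $W_0(x^e,y)$ has degree $9/e$. By Theorem \ref{thm-ell} the values for elliptic polynomials are exactly $m^2$, $3m^2$ and $9m^2$ with $m\ge1$.
\end{exa}

\begin{exa}
Consider Heron's polynomial
\[
W=2(xy+yz+zx)-x^2-y^2-z^2=4xy-(x+y-z)^2
\]
on the torus $xyz=1$. Its periods can be computed directly. By homogeneity $\CT(W^n)=0$ unless $n=3k$, and $\CT(W^{3k})$ is the coefficient of $(xyz)^{2k}$. The binomial expansion of the second expression gives
\[
\CT(W^{3k})=(-16)^k\frac{(3k)!}{k!\,(2k)!}\ {}_2F_1\big(-2k,\,k+\tfrac12;\,1;\,1\big).
\]
By the Chu--Vandermonde identity the last factor is $(-16)^{-k}(2k)!/k!^2$. So $\CT(W^{3k})=(3k)!/k!^3$.

The Newton polygon is twice that of $W_0$, so $\deg W=9/4$. The exponents generate $M$, as $yz=x^{-1}$ and $zx=y^{-1}$. Thus the formula of \cite{AH} for the degree does not extend to coefficients of mixed signs.

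In the toric surface the general level curve has arithmetic genus 4 and three nodes, one for each edge. It is irreducible, for otherwise $W$ would be a quadratic polynomial in a linear combination of $x,y,z$, which is ruled out by the signs in the edge polynomials $-(x-y)^2$, $-(y-z)^2$, $-(z-x)^2$. Hence $W$ is elliptic, with $k=9$ and $m=2$ in Theorem \ref{thm-ell}. By Corollary \ref{coro-chain} it cannot be obtained from $W_0$ by mutations and monomial substitutions.
\end{exa}

\begin{thebibliography}{99}
\bibitem{AH} N. Adaloglou and J. Hauber. Lagrangian tori in the complex projective plane. arXiv:2612.22754.
\bibitem{ACGK} M. Akhtar, T. Coates, S. Galkin and A. Kasprzyk. Minkowski polynomials and mutations. {\em SIGMA} 8 (2012), 094.
\bibitem{AK} M. Akhtar and A. Kasprzyk. Mutations of fake weighted projective planes. {\em Proc. Edinb. Math. Soc.} 59 (2016).
\bibitem{Be} A. Beauville. Les familles stables de courbes elliptiques sur $\Pp^1$ admettant quatre fibres singuli\`eres. {\em C. R. Acad. Sci. Paris} 294 (1982).
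\bibitem{CD} F. Cossec and I. Dolgachev. {\em Enriques surfaces I}. Birkh\"auser, 1989.
\bibitem{De} P. Deligne. Th\'eorie de Hodge II. {\em Publ. Math. IH\'ES} 40 (1971).
\bibitem{DK} J. J. Duistermaat and W. van der Kallen. Constant terms in powers of a Laurent polynomial. {\em Indag. Math.} 9 (1998).
\bibitem{GM} S. Galkin and G. Mikhalkin. Singular symplectic spaces and holomorphic membranes. {\em Eur. J. Math.} 8 (2022).
\bibitem{GU} S. Galkin and A. Usnich. Mutations of potentials. Preprint IPMU 10-0100, 2010.
\bibitem{GHK} M. Gross, P. Hacking and S. Keel. Mirror symmetry for log Calabi--Yau surfaces I. {\em Publ. Math. IH\'ES} 122 (2015).
\bibitem{HK} P. Hacking and A. Keating. Homological mirror symmetry for log Calabi--Yau surfaces. {\em Geom. Topol.} 26 (2022).
\bibitem{KP} A. Kasprzyk and V. Przyjalkowski. Laurent polynomials in mirror symmetry: why and how? arXiv:2112.15339.
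\bibitem{Lu} W. Lutz. Mirrors to del Pezzo surfaces and the classification of $T$-polygons. {\em SIGMA} 20 (2024), 095.
\bibitem{PT} J. Pascaleff and D. Tonkonog. The wall-crossing formula and Lagrangian mutations. {\em Adv. Math.} 361 (2020).
\bibitem{To} D. Tonkonog. String topology with gravitational descendants, and periods of Landau--Ginzburg potentials. arXiv:1801.06921.
\bibitem{Tv} K. Tveiten. Period integrals and mutation. {\em Trans. Amer. Math. Soc.} 370 (2018).
\bibitem{Vi} R. Vianna. Infinitely many exotic monotone Lagrangian tori in $\cp^2$. {\em J. Topol.} 9 (2016).
\end{thebibliography}
\end{document}
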